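# Quantum relaxation in single samples and in networks of chaotic cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in a class of spatially extended open quantum maps of dimension $N$, the ratio of quantum to classical survival probability follows a universal curve in a single sample. This holds up to times of order $\sqrt{N\ln N}$ and no further. The quantum relaxation time $t_q\propto\sqrt N$ is found with its coefficient for arbitrary geometry and contacts. Its distribution is asymptotically log-normal, with an explicit width proportional to $N^{-1/4}$. For networks of cavities without time-reversal symmetry we also determine the mean decay at all times: up to a polynomial factor, it is that of a classical reinforced random walk. For a wire, this proves the log-normal tail predicted by the sigma model.

PACS numbers: 05.45.Mt, 03.65.Sq, 73.23.-b

---

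The escape of a wave from a chaotic or disordered sample is a long-standing test of quantum-classical correspondence. Classically, the survival probability decays as $P(t)\sim e^{-t/t_c}$. Sigma-model calculations [1–3] predict that beyond the Heisenberg time $t_H$ the averaged quantum probability $P_q(t)$ acquires a log-normal tail. Casati, Maspero and Shepelyansky [4] found numerically that in the open kicked rotator the two probabilities separate much earlier, at $t_q\propto t_cg^\alpha$ with $g=t_H/t_c$. They measured $\alpha\approx0.41$ and argued for $\alpha=1/2$. They also saw large, roughly log-normal fluctuations of $t_q$, whose statistics they left open.

The scale $\sqrt{t_ct_H}$ was then obtained by supersymmetry [5,6]. In particular, Frahm [5] found the crossover functions of the averaged decay for a cavity and for a wire. Their expansions were recovered semiclassically in [7,8], and [8] also considers the variance. These works rely on sigma-model or semiclassical approximations. They do not give the decay curve of one sample, the time up to which it resembles the average, or the distribution of $t_q$.

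In this paper we answer these three questions, with proofs, for open maps with local random mixing (Theorem 1). We then reduce the mean decay in any network of cavities, at any time, to a classical problem (Theorem 2).

In our model the space $\mathbb C^N$ is divided into $L$ cells, with dimensions $n_x$ and coordinate projectors $\Pi_x$. One period of the evolution is

$$\bar\psi=A\psi,\qquad A=BU,\qquad U=U_1\oplus\dots\oplus U_L .\tag{1}$$

Here $B$ is any fixed matrix with $\|B\|\le1$, describing transport and absorption. The $U_x$ are independent, and are drawn once and then kept for all times. They belong to the circular unitary ensemble ($\beta=2$), or to the circular orthogonal ensemble ($\beta=1$), in which case we require $B=B^T$. For any fixed unit vector $\psi$ we put $P_q(t)=\|A^t\psi\|^2$. The Heisenberg time is $t_H=N$, and $\langle\cdot\rangle$ denotes the ensemble average.

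The classical counterpart of (1) is the Markov chain

$$K_{yx}=\frac{\mathrm{Tr}\,\Pi_yB\Pi_xB^\dagger}{n_x},\qquad P(t)=\sum_{x,y}(K^t)_{yx}\|\Pi_x\psi\|^2 .$$

For Theorem 1 we assume that $n_x\ge\delta N$ and that all entries of $K^{s_0}$ are at least $\delta$. The numbers $L$, $s_0$ and $\delta>0$ stay fixed as $N\to\infty$, and the positive constants $c,C$ may depend on them. The Perron–Frobenius theorem gives, uniformly,

$$(K^s)_{yx}=\rho^s\,[\,n_yw_yh_x+O(\theta^s)\,],\qquad\theta<1 .\tag{2}$$

Here $\rho=e^{-1/t_c}$, $\max h_x=1$ and $\sum_xn_xw_xh_x=1$. The numbers $\rho$, $h_x$ and $n_xw_x$ lie between $c$ and $C$. With the operators $h=\sum h_x\Pi_x$ and $w=\sum w_x\Pi_x$, define

$$\kappa=\mathrm{Tr}\big[w^{1/2}(\rho^{-1}B^\dagger hB-h)\,w^{1/2}\big]^2=\kappa_+-\kappa_-,\tag{3}$$

where $\kappa_+=\rho^{-2}\,\mathrm{Tr}(wB^\dagger hB)^2$ and $\kappa_-=\mathrm{Tr}(wh)^2$. The second equality follows from $\mathrm{Tr}\,\Pi_xB^\dagger hB=\rho n_xh_x$. Clearly $0\le\kappa\le C/N$.

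The system will enter only through $\kappa$. The rest is the combinatorics of encounters, familiar from semiclassics [8,9]. Cut $\nu$ directed lines at $2R$ places and pair the cuts. At each pair, reconnect the four loose ends in a new way. For $\beta=1$ both new ways are allowed, and for $\beta=2$ only the one that respects direction. We call this a *pattern* if the result consists of $\nu$ lines, each joining an initial point to a final point, and no closed loop.

Let $a_R$ be the number of patterns for $\nu=1$, and put

$$\Phi_\beta(z)=\sum_{R\ge0}\frac{a_Rz^R}{(2R)!}.\tag{4}$$

The Harer–Zagier formula [10] gives $\Phi_2(z)=\sinh(z/2)/(z/2)$, while $\Phi_1(z)=1+z/2+5z^2/24+\cdots$. These expressions agree with the crossover functions of [5].

For $\nu=2$, name each new line after its final point. Let $v_{ij}$ be the number of pieces of old line $i$ that lie on new line $j$. Summing over patterns with all $v_{ij}\ge1$, put

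$$\Psi_\beta(z)=\sum z^R\,\frac{\int_0^1s^{v_{11}+v_{22}-2}(1-s)^{v_{12}+v_{21}-2}\,ds}{\prod_{i,j}(v_{ij}-1)!}=z+O(z^2).\tag{5}$$

There are at most $C^RR!$ patterns with $R$ pairs, so both series define entire functions.

**Theorem 1.** *Let $X_t=P_q(t)/P(t)$.*

*(a) For every $\eta>0$ there are $c,C$ such that, with probability at least $1-C/N$,*

$$|X_t-\Phi_\beta(\kappa t^2)|\le N^{-1/4+\eta}\quad\text{for all }t\le c\sqrt{N\ln N}.$$

*Assume further that $N\kappa\ge\delta$.*

*(b) Fix $\chi>0$ and let $t_q$ be the first time at which $\ln X_t\ge\chi$. Define $z_*>0$ by $\ln\Phi_\beta(z_*)=\chi$, and put $t_*=\sqrt{z_*/\kappa}$. Then $\sqrt{t_*}\,\ln(t_q/t_*)$ converges in law to a centered Gaussian of variance*

$$\frac{\Psi_\beta(z_*)}{[2z_*\Phi_\beta'(z_*)]^2}.\tag{6}$$

*(c) With probability at least $1-C/N$, one has $X_t\le\Phi_\beta(\kappa t^2)/N$ for all $t\ge C\sqrt{N\ln N}$.*

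Thus $\alpha=1/2$ holds sample by sample, and the time window in (a) is optimal up to a constant.

As a first example, take a row of $L\ge2$ equal cells with absorbing ends. Let $B$ send a fraction $p<1/2$ of the basis states of each cell to each neighbor, and keep the others. Put $a=\pi/(L+1)$ and $\rho_j=1-2p(1-\cos ja)$. Then $h_x\propto\sin ax$, $\rho=\rho_1$, and (3) gives

$$\kappa=\frac{(2+\rho_2)\rho_1^{-2}-3}{2(L+1)n_x}.$$

Hence $\kappa t_cN\to1$ for a long row. At the level $\chi=0.1$ used in [4], $t_*\approx0.44\,t_c\sqrt g$ for $\beta=1$ and $t_*\approx1.25\,t_c\sqrt g$ for $\beta=2$, in line with the estimates of [5] for the average.

As a second example, let $B$ be the absorbing kicked rotator of [4], with kick strength $k=N/4$, and let the cells be equal momentum intervals. Then $|B_{ij}|^2=J_{i-j}^2(k)$, so $(i-j)/k$ has the arcsine limit law. The limiting $K$ has positive diagonal and nearest-neighbor entries, and our assumption holds. The diagonal of $B^\dagger hB$ tends to a continuous function of momentum. It could equal the step function $\rho h$ only for constant $h$. But it would then be the one-step survival probability, which is not constant. The diagonal terms in (3) therefore give $N\kappa\ge c$, and all of Theorem 1 applies.

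We derive the theorem from three estimates. Let all times lie between $1$ and $T\le cN$, and write $\mathcal E=\exp(CT^2/N)$. Constants may now also depend on the order $\nu$ of the joint cumulant $\langle\!\langle\cdots\rangle\!\rangle$. We claim that

$$\langle X_t\rangle=\Phi_\beta(\kappa t^2)+O(N^{-1/2}\mathcal E),\tag{7}$$

$$\langle\!\langle X_{t_1}\cdots X_{t_\nu}\rangle\!\rangle=O(N^{-(\nu-1)/2}\mathcal E),\tag{8}$$

$$\langle\!\langle X_tX_{t'}\rangle\!\rangle=\frac{\Psi_\beta(\kappa t^2)}{t}+O\Big(\frac{1+t'-t}{N}\,\mathcal E\Big),\qquad t\le t'\le2t .\tag{9}$$

*Exact expansion.* Write $P_q(t_i)=\sum_j|(UA^{t_i}\psi)_j|^2$ for $i=1,\dots,\nu$. Each amplitude is a *trail* of $t_i+1$ factors $U$, called steps, alternating with $t_i$ factors $B$, called links. Every step has an input and an output index, called slots. The first slot $a_i$ of a trail carries $\psi$, and the last slot is $b_i$. Let $V$ and $E$ be the pairings of slots defined by the steps and by the links. Order all the steps, and fix the cell $x_s$ of each step $s$.

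By the Weingarten formulas [11,12], the average is a sum over bijections from the slots of the conjugate trails to those of the direct trails. Corresponding indices are set equal, and for $\beta=2$ inputs go to inputs. A bijection draws the conjugate trails on the direct slots. It is therefore specified by pairings $V',E'$ and ends $a_i',b_i'$ which form $\nu$ trails of the prescribed lengths. In the Jucys–Murphy form [13], its weight is the coefficient of $V'$ in

$$\Big[\prod_s\frac{1}{d_{x_s}+J_s}\Big]V,\qquad d_x=n_x+2-\beta .\tag{10}$$

Here $J_s$ is the sum of the transpositions of the input slot of $s$ with the slots of earlier steps in the same cell. For $\beta=2$ only input slots are used.

Expand (10) in powers of $J_s/d_{x_s}$. The series converge absolutely for $T\le cN$. A *diagram* is one of the resulting words in transpositions, together with a compatible choice of $E'$ and of the ends. Its weight includes the sum over all the $x_s$.

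Join $b_i$ to $b'_i$ by a *closing edge*. The edges of $E$ and $E'$ and the closing edges form loops and open chains. Summing over indices gives, for each loop, the trace of a product of contractions, which has modulus at most $N$. Each chain ends on two unit vectors and has modulus at most $1$.

*Weight of a diagram.* Suppose that the word has $r$ transpositions touching $p$ steps, and that $m$ links of $E$ do not belong to $E'$. We call these $v=p+m$ steps and links *marked*. Each unmarked link is a loop by itself. With the factor $1/n_x$ of the preceding step, it gives $K_{yx}$.

Among the other loops, let $\ell_1$ contain closing edges and let $\ell_0$ contain none. A loop of the second kind uses at least two marked links. So $\ell_1\le\nu$ and $\ell_0\le m/2$, and each term of the *excess*

$$\varepsilon=(m-2\ell_0)+2(\nu-\ell_1)+(2r-p)\tag{11}$$

is nonnegative.

There remain $m+\nu$ step factors and $r$ transposition factors, each at most $C/N$. The products of $K$ are summed with (2). After division by $\prod P(t_i)$, the modulus of the weight is at most

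$$C^{m+r+1}N^{\ell_0+\ell_1-m-\nu-r}=C^{m+r+1}N^{-(v+\varepsilon)/2}.\tag{12}$$

*Counting diagrams.* Removing the marks cuts the trails into $v+\nu$ segments, each containing at least one slot. The *shape* of a diagram is all its data except the lengths of these segments. For fixed $j\ge0$ we show that

$$\sum_{\text{shapes with }v\text{ marks},\ \varepsilon\ge j}C^rN^{-\varepsilon/2}\le C^{v+1}(v+1)^{v/2}N^{-j/2}.\tag{13}$$

Take $y=C_1(v+\nu)$ with $C_1$ large. Since $v\le2\nu(T+1)$, we have $y\le N$ if $c$ is small. Therefore $N^{-\varepsilon/2}\le(y/N)^{j/2}y^{-\varepsilon/2}$. The kinds of the marks and their distribution among the trails can be chosen in at most $C^{v+1}$ ways. The words satisfy

$$\sum C^ry^{-(2r-p)/2}\le y^{p/2}(1-2pC/y)^{-p}\le(4y)^{p/2}.$$

To count the links, add the pairs $\{a_i,b_i\}$ to the marked part of $E$, and the pairs $\{a'_i,b'_i\}$ to $E'\setminus E$. This gives two perfect matchings of $2m+2\nu$ slots, whose union has at least $\ell_0$ cycles. The sum of $y^{\#\text{cycles}}$ over the second matching is $y(y+2)\cdots(y+2m+2\nu-2)$. Given that matching, the ends can be chosen in at most $(2m+2\nu)^\nu$ ways. Hence

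$$\sum y^{\ell_0+\ell_1-\nu-m/2}\le(2m+2\nu)^\nu\,(2y)^{m+\nu}\,y^{-m/2}.$$

Multiplying these bounds gives (13), because fixed powers of $v+1$ are absorbed in $C^{v+1}$.

Now form a bipartite multigraph whose vertices are the $\nu$ direct and the $\nu$ conjugate trails. Each segment is an edge joining the two trails that contain it. Let this graph have $\nu-f$ components. The lengths of all trails are prescribed. So the lengths of the $v-f$ segments outside a spanning forest determine all the others, and a shape has at most $(CT)^{v-f}/(v-f)!$ realizations.

Combining this with (12) and (13), the diagrams with given $f$ and with $\varepsilon\ge j$ have total absolute weight at most

$$CN^{-(f+j)/2}\sum_{k\ge0}\frac{(CT/\sqrt N)^k}{\sqrt{k!}}\le CN^{-(f+j)/2}\mathcal E .\tag{14}$$

*Cumulants.* Connect the slots by $V,E,V',E'$, by the closing edges, and by the transpositions of the word. Both the diagrams and their weights factorize over the resulting components. The cumulant is therefore the sum over connected diagrams.

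The edges $V,E,V',E'$ alone leave $\nu-f$ components. Adding the closing edges lowers this number by at most $\nu-\ell_1$, since the last closing edge added to a loop joins slots that are already connected.

Next view the transpositions as $r$ edges on $p$ steps, forming $\gamma\le p/2$ clusters. Apply them to $V$ one at a time. Each of the $p-\gamma$ transpositions that join two clusters merges two cycles of $V\cup V'$. Each of the others creates at most one new cycle. So the marked steps carry at most $r-p+2\gamma$ cycles. Adding the transposition edges then lowers the number of components by at most $r-p+\gamma\le r-p/2$.

By (11), every connected diagram thus satisfies

$$\varepsilon\ge2(\nu-f-1).$$

Now (14) shows that the connected diagrams with $\varepsilon=0$, which have $f=\nu-1$, contribute $O(N^{-(\nu-1)/2}\mathcal E)$. All other connected diagrams contribute $O(N^{-\nu/2}\mathcal E)$. This proves (8).

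*Leading terms.* It remains to evaluate the diagrams with $\varepsilon=0$ for $\nu=1,2$. By (11), their marked steps form disjoint pairs, and their marked links form pairs lying on four-slot loops. The conjugate ends are then the direct ends, and $\ell_1=\nu$ forces $b'_i=b_i$. These shapes are exactly the patterns defined above, with each of the $R$ pairs declared to be a pair of steps or a pair of links. For $\nu=1$ the term $R=0$ is $1+O(t/N)$.

For $R\ge1$, replace $d_x$ by $n_x$, and replace the power of $K$ on each segment by its leading term in (2). The sum over cells then factorizes:

- A pair of steps gives $-\sum_x(n_xw_xh_x)^2/n_x=-\kappa_-$.
- A pair of links reconnected along their direction gives $\rho^{-2}\,\mathrm{Tr}(hBwB^\dagger)^2=\kappa_+$.
- For $\beta=1$, the other reconnection of two links gives $\rho^{-2}\,\mathrm{Tr}(hBwB^\dagger wBhB^\dagger)$. This also equals $\kappa_+$, because $n_xK_{yx}$ is symmetric and so $w\propto h$.
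- The ends and the powers of $\rho$ give $P(t_i)[1+O(\theta^{t_i})]$.

For $\nu=1$ the number of realizations of a shape lies between $\binom t{2R}$ and $\binom{t+2R}{2R}$.

For $\nu=2$, divide the segments into the four classes $(i,j)$ of (5). The classes $(1,1)$ and $(2,2)$ contain the final segments. The classes $(1,2)$ and $(2,1)$ have equal total length, so in a connected diagram neither is empty. A segment has $2\lambda+1$ or $2\lambda+2$ slots, with $\lambda\ge0$ and with the parity fixed by the shape. Every trail automatically has an even number of slots. The class sums $\Lambda_{ij}$ of the $\lambda$'s therefore range over a one-parameter integer family,

$$(\Lambda_{11},\Lambda_{12},\Lambda_{21},\Lambda_{22})=(s,\,t-s,\,t-s,\,s)+O(R+t'-t).$$

The number of realizations is $\sum_s\prod_{i,j}\binom{\Lambda_{ij}+v_{ij}-1}{v_{ij}-1}$, taken over all $s$ with $\Lambda_{ij}\ge0$. This is a Riemann sum for the integral in (5).

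In both cases the count is $t^{2R-\nu+1}$ times the coefficient of the pattern in (4) or (5). The error is at most

$$C^R(1+t'-t)\,t^{2R-\nu}/(2R)!\,,\tag{15}$$

where $t'=t$ if $\nu=1$. If $R$ is so large that there are no realizations, the main term itself obeys (15).

The replacement of the powers of $K$ costs at most $(C/N)^R\sum\theta^s$, where the sum runs over the segments and $s$ is the number of links in a segment. Every segment lies on a cycle of the bipartite graph. Fixing its length therefore leaves at most $(Ct)^{2R-\nu}/(2R-\nu)!$ realizations. So this error is bounded by $N^{-R}$ times (15), and the same is true of the error from the ends. The replacement of $d_x$ changes each term by a relative amount $O(t/N)$, which by (14) costs $O(N^{-\nu/2}\mathcal E)$ in total.

Summed over the at most $C^RR!$ shapes and over $R$, the errors are $O((1+t'-t)N^{-\nu/2}\mathcal E)$. In the main term, the sum over the kinds of the pairs gives $(\kappa_+-\kappa_-)^R=\kappa^R$. This proves (7) and (9).

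*Proof of Theorem 1.* (a) For even $\nu$, (7) and (8) give

$$\langle|X_t-\Phi_\beta(\kappa t^2)|^\nu\rangle\le CN^{-\nu/4}e^{Ct^2/N}.$$

Choose $\nu\ge3/\eta$, and then $c$ with $Cc^2\le1$. By Markov's inequality the bound in (a) fails at a given $t$ with probability $O(N^{-2})$. Now sum over $t$.

(b) Here $t_*$ is of order $\sqrt N$. By (a) with $\eta=1/50$, the time $t_q$ lies in the interior of the window $|t-t_*|\le N^{0.3}$ with probability tending to one. Put $Y_t=X_t-\langle X_t\rangle$ and $t_0=\lfloor t_*\rfloor$.

In this window, (9) shows that $Y_t-Y_{t_0}$ has variance $O(N^{-0.7})$. By (8), its cumulants of order $\nu\ge3$ are $O(N^{-\nu/3})$. Its $\nu$-th moment is thus $O(N^{-\nu/3})$ for every $\nu$. A union bound gives, with probability tending to one,

$$X_t=\Phi_\beta(\kappa t^2)+Y_{t_0}+O(N^{-0.3})$$

throughout the window. Using this at $t_q-1$ and at $t_q$, we get

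$$2z_*\Phi_\beta'(z_*)\ln(t_q/t_*)=-Y_{t_0}+O(N^{-0.3}).$$

By (8) and (9), the variance of $\sqrt{t_*}\,Y_{t_0}$ tends to $\Psi_\beta(z_*)$ and its higher cumulants tend to zero. This gives (6).

(c) Let $t_1=\lceil\sqrt{N\ln N}\,\rceil$. Summing (7) over an orthonormal basis of initial states gives $\langle\|A^s\|^2\rangle\le N^C\rho^s$ for $s\le t_1$. With a larger $C$, and with probability at least $1-1/N$, we then have $\|A^s\|^2\le N^C\rho^s$ for all these $s$. By submultiplicativity, $\ln X_t\le Ct\sqrt{\ln N/N}$ for all $t\ge t_1$. At such times $\ln\Phi_\beta(\kappa t^2)\ge\ln\Phi_2(\kappa t^2)\ge ct^2/N$, and (c) follows. ∎

We now turn to very long times, where the average is governed by rare samples. Take $\beta=2$, and let $B$ be a partial permutation matrix. This describes cavities joined by ideal leads. There is a directed edge $e=(x\to y)$ whenever $B$ sends $n_e\ge1$ basis states of cell $x$ to cell $y$. We assume only that this graph is strongly connected and has $G\ge1$ edges, so that $G\ge L$. No condition is placed on $L$, on the $n_x$, or on $t$.

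Consider a classical walker that starts at $x$ with probability $n_x/N$. Suppose it has already left $x$ a total of $k_x$ times, $m_e$ of them along $e$. It then leaves along $e$ with probability

$$\frac{n_e+m_e}{n_x+k_x},$$

and it is absorbed with the remaining probability. Let $P_r(t)$ be its survival probability.

This reinforced walk is a mixture of Markov chains [14]. Their transition probabilities $\omega_e$ are independent for different cells. At $x$ they have the Dirichlet law with parameters $n_e$, and with parameter $n_x-\sum_en_e$ for absorption. Let $\lambda(\omega)$ be the spectral radius of the matrix $\omega$, and put $M(t)=\langle\lambda(\omega)^t\rangle$.

A *circulation* is a family of integers $m_e\ge0$ with equal inflow and outflow $k_x$ at every $x$. Put $|m|=\sum m_e$, $\mu_m=\prod_xk_x!/\prod_em_e!$, and

$$\pi(m)=\mu_m\Big\langle\prod_e\omega_e^{m_e}\Big\rangle=\prod_e\binom{n_e+m_e-1}{m_e}\Big/\prod_x\binom{n_x+k_x-1}{k_x}.\tag{16}$$

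Finally, let $Q(t)=N^{-1}\langle\mathrm{Tr}\,A^{\dagger t}A^t\rangle$ be the mean quantum survival probability for a uniformly distributed initial state.

**Theorem 2.** *There is an absolute constant $C$ such that, for every such network and every $t\ge1$, any two of the quantities*

$$Q(t),\qquad P_r(t),\qquad M(t),\qquad\pi_*(t)=\max_{t\le|m|<t+L}\pi(m)$$

*differ by a factor of at most $(N+t)^{CG}$. The maximum is over circulations.*

A relation between an undirected reinforced walk and a simplified sigma model is known [15]. Theorem 2 relates the directed walk to the quantum dynamics itself. As in the supersymmetry method, the proof writes the resolvent as a ratio of determinants, but it then estimates the bosonic and fermionic parts directly.

*Proof.* Write $\preceq$ for an inequality valid up to a factor $(N+t)^{CG}$. Put $S_s(A)=\mathrm{Tr}\,\mathrm{Sym}^sA$.

*Classical quantities.* The number $\lambda^t$ is at most the sum of the entries of $\omega^t$, so $M\le NP_r$.

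Close each path of length $t$ by a shortest return route. This adds fewer than $L$ steps, each of conditional probability at least $1/(N+t+L)$. Let $c_m$ be the number of closed paths, with a specified starting point, that have edge counts $m$. Then

$$P_r(t)\preceq\sum_{t\le|m|<t+L}\frac{c_m}{\mu_m}\,\pi(m).\tag{17}$$

A path is determined by its starting point and by the order of the exits from each cell, so $c_m\le L\mu_m$. Hence $P_r\preceq\pi_*$. MacMahon's master theorem states that $\det(1-\omega)^{-1}=\sum_m\mu_m\prod_e\omega_e^{m_e}$ as a formal series. It gives

$$\sum_{|m|=s}\pi(m)=\langle S_s(\omega)\rangle\le(s+1)^LM(s).\tag{18}$$

Since $M$ is nonincreasing, $\pi_*\preceq M$. It remains to prove that $P_r\preceq Q\preceq M$.

*Lower bound.* The space $\mathrm{Sym}^s\mathbb C^N$ is the sum of the inequivalent irreducible representations $\mathcal S_k=\bigotimes_x\mathrm{Sym}^{k_x}\mathbb C^{n_x}$ of the group of matrices $U$. The compression $B_k$ of $\mathrm{Sym}^sB$ to $\mathcal S_k$ is a partial permutation of occupation-number states. Split it according to the numbers $m_e$ of bosons that use each edge. This gives $S_s(A)=\sum_{|m|=s}H_m(U)$.

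The number of nonzero entries in the part labeled $m$ is the numerator in (16), and $\dim\mathcal S_k$ is the denominator. By Schur orthogonality, the $H_m$ are orthogonal and $\langle|H_m|^2\rangle=\pi(m)$.

Project $\mathrm{Tr}A^s$ orthogonally onto the span of the matrix elements of the $\mathcal S_k$. In each cell this replaces $\prod_{a=1}^kU_{i_aj_a}$ by $\mathrm{per}(U_{i_aj_b})/k!$. After summation over the channels, a closed path with edge counts $m$ becomes $H_m/\mu_m$. Bessel's inequality gives

$$\langle|\mathrm{Tr}A^s|^2\rangle\ge\sum_{|m|=s}(c_m/\mu_m)^2\,\pi(m).$$

If $c_m>0$, the BEST theorem [16] provides at least $\prod_{k_x>0}(k_x-1)!$ Eulerian circuits with labeled edges. Thus $c_m/\mu_m\ge s^{-L}$. Also $\langle|\mathrm{Tr}A^s|^2\rangle\le N^2Q(s)\le N^2Q(t)$ for $s\ge t$. Comparison with (17) gives $P_r\preceq Q$.

*Upper bound.* For basis states $a,b$, put $\tilde B=B+\zeta|b\rangle\langle a|$ with $\zeta=N^{-L-2}$. Then

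$$\frac{\det(1-z\tilde BU)}{\det(1-zA)}=1-z\zeta\,[U(1-zA)^{-1}]_{ab}.$$

The coefficient of $z^{t+1}$ is

$$-\zeta\,(UA^t)_{ab}=\sum_{s+j=t+1}(-1)^jS_s(A)\,\mathrm{Tr}\wedge^j(\tilde BU).$$

Decompose the right side by the boson numbers $k_x$ and the fermion numbers $l_x$ in the cells. There are at most $(t+2)^{2L}$ terms. Each is a trace over $\mathcal S_k\otimes\mathcal W_l$, where $\mathcal W_l=\bigotimes_x\wedge^{l_x}\mathbb C^{n_x}$. Let $\tilde B_l$ be the compression of $\wedge^j\tilde B$ to $\mathcal W_l$.

By the Pieri and hook-content formulas [16], $\mathrm{Sym}^k\mathbb C^n\otimes\wedge^l\mathbb C^n$ has at most two irreducible parts, and they are inequivalent. For $k+l\ge1$ they occupy the fractions $k(n-l)/[n(k+l)]$ and $l(n+k)/[n(k+l)]$ of its dimension. A nonzero fraction is at least $1/[N(t+1)]$. By Schur orthogonality, the mean square of our term is therefore

$$\preceq\frac{\|B_k\|_{HS}^2}{\dim\mathcal S_k}\cdot\frac{\|\tilde B_l\|_{HS}^2}{\dim\mathcal W_l}.$$

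The first factor is $\preceq M(s)$, by (18).

For the second factor, let $h$ again be the left Perron vector of $K$, with $\max h_x=1$, and let $\rho$ be its eigenvalue. The nonzero entries of $K$ are at least $1/N$, so $\rho\ge1/N$ and $h_x\ge N^{-L}$. The average over cell $x$ of the diagonal of $\tilde B^\dagger h\tilde B$ is then at most $\rho h_x+3\zeta\le\rho h_x(1+3/N)$. Let $I$ run over the sets with $l_x$ elements in each cell $x$. The Cauchy–Binet formula, followed by the inequalities of Hadamard and Maclaurin, gives

$$\|\tilde B_l\|_{HS}^2\prod_xh_x^{l_x}\le\sum_I\det(\tilde B^\dagger h\tilde B)_{II}\le\prod_x\binom{n_x}{l_x}\big[\rho h_x(1+3/N)\big]^{l_x}.$$

Since $j\le N$, the second factor is at most $e^3\rho^j$. Summing over $a$ and $b$, we obtain

$$Q(t)\preceq\max_{s+j=t+1}M(s)\rho^j.\tag{19}$$

We next compare $\rho^s$ with $M(s)$. By Kingman's theorem [17], $\ln\lambda$ is convex in the variables $\ln\omega_e$. Its tangent plane at $K$ gives $\lambda\ge\rho\prod_e(\omega_e/K_e)^{\alpha_e}$, with $\alpha_e\ge0$ and $\sum\alpha_e=1$. Put $m_e=s\alpha_e$, and let $k_x$ be the corresponding outflows. The Dirichlet moments give

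$$\ln\frac{M(s)}{\rho^s}\ge\sum_eD(n_e,m_e)-\sum_xD(n_x,k_x),\qquad D(n,m)=\ln\frac{\Gamma(n+m)}{\Gamma(n)\,n^m}.$$

Let $\varphi(v)=(1+v)\ln(1+v)-v$. Integrating $\ln z-1/z\le\Gamma'(z)/\Gamma(z)\le\ln z$ gives

$$-\ln(1+m/n)\le D(n,m)-n\varphi(m/n)\le0 .$$

The function $\varphi$ is convex and $\varphi(0)=0$. So the edges leaving $x$ satisfy $\sum_en_e\varphi(m_e/n_e)\ge n_x\varphi(k_x/n_x)$. It follows that $\rho^s\le(1+s)^GM(s)$.

Use this at $s=t+1$, together with Hölder's inequality $M(s)\le M(t+1)^{s/(t+1)}$. Then (19) becomes $Q(t)\preceq M(t+1)\le M(t)$. ∎

We apply Theorem 2 to a diffusive wire. Take $L\ge2$ cavities in a row, each with $n$ channels to the left and $n$ to the right, and let the two outer leads absorb. Then $N=2nL$, $\rho=\cos[\pi/(L+1)]$, and $g\simeq\pi^2n/L$.

**Corollary.** *Let $L\to\infty$, $n/(L^2\ln n)\to\infty$ and $t/t_H\to\tau\in(0,\infty)$. Then*

$$-\frac{\pi^2}{g}\ln Q(t)\to F(\tau)=\inf\Big\{\int_0^1u'^2\ :\ u(0)=u(1)=0,\ \int_0^1\sinh^2u=\tau\Big\}.$$

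*Moreover, $F(\tau)\sim\pi^2\tau$ as $\tau\to0$, and $F(\tau)\sim\ln^2\tau$ as $\tau\to\infty$.*

This is the saddle-point action of Muzykantskii and Khmelnitskii [2,3], whose noncompact angle is $2u$. The two limits are the classical decay and the log-normal tail.

*Proof.* A circulation crosses the bond $(x,x+1)$ the same number of times, say $nv_x$, in each direction, and $v_0=v_L=0$. Let $\sigma(v)=(1+v)\ln(1+v)-v\ln v$. Theorem 2 and Stirling's formula give, for all $n$, $L$ and $t$,

$$-\ln Q(t)=n\min\sum_{x=1}^LI(v_{x-1},v_x)+O(L\ln(N+t)).\tag{20}$$

The minimum is taken over $t\le2n\sum v_x<t+L$. The function $I$ is symmetric, and for $a\le b$

$$I(a,b)=2\sigma\Big(\frac{a+b}2\Big)-\sigma(a)-\sigma(b)=\int_a^b\frac{\min(v-a,b-v)}{v(1+v)}\,dv .$$

Under our assumptions the error in (20) is $o(n/L)$.

Put $v=\sinh^2u$, so that $dv/\sqrt{v(1+v)}=2\,du$, and let $\Delta u=u(b)-u(a)$. The integral formula gives three facts. First, $I$ decreases when the interval $[a,b]$ shrinks. Second, $I\le2(\Delta u)^2$. Third, $I\sim(\Delta u)^2$ as $\Delta u\to0$, uniformly on $u\ge\eta$ for each $\eta>0$.

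For an upper bound on the minimum, take an admissible smooth $u$ that is positive on $(0,1)$; such functions suffice in the infimum. Sample it at the points $x/L$, rescale it by $1+o(1)$, and round the $nv_x$ so that their sum is $\lceil t/2\rceil$. Rounding changes $n\sum I$ by $O(L\ln n)$. The second and third facts give $L\sum I\to\int u'^2$.

For a lower bound, take minimizers, for which $L\sum I$ is now known to be bounded. Replacing $u_x$ by $\max(u_x,\eta)$ increases no term. By the first and third facts, the increments of the new sequence tend to zero uniformly. The linear interpolation $\tilde u$ of $(u_x-\eta)_+$ therefore satisfies $\int\tilde u'^2\le(1+o(1))L\sum I$. In particular it is bounded and equicontinuous, so $\int\sinh^2\tilde u=\tau+O(\eta)+o(1)$. Multiplying $\tilde u$ by $1+O(\eta)+o(1)$ makes it admissible. Letting $\eta\to0$ proves the limit.

As $\tau\to0$, near-minimizers tend to zero uniformly, and Poincaré's inequality gives $F\sim\pi^2\tau$. As $\tau\to\infty$, we have $\int u'^2\ge4\max u^2\ge4\,\mathrm{arsinh}^2\sqrt\tau\sim\ln^2\tau$. A symmetric tent function attains this bound asymptotically. ∎

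In conclusion, for the maps (1) the exponent $1/2$ proposed in [4] is exact in individual samples, and the log-normal fluctuations of $t_q$ have the limiting variance (6). Theorem 1 keeps the number of cells fixed. Theorem 2 allows any number of cells, but requires ideal contacts and broken time-reversal symmetry. Both use random mixing inside the cells, and the corresponding statements for the fully deterministic kicked rotator remain open.

---

[1] B. L. Altshuler, V. E. Kravtsov and I. V. Lerner, JETP Lett. **45**, 199 (1987).

[2] B. A. Muzykantskii and D. E. Khmelnitskii, Phys. Rev. B **51**, 5480 (1995); cond-mat/9410003.

[3] A. D. Mirlin, Phys. Rep. **326**, 259 (2000), Sec. 4.1; cond-mat/9907126.

[4] G. Casati, G. Maspero and D. L. Shepelyansky, Phys. Rev. E **56**, R6233 (1997); cond-mat/9706103.

[5] K. M. Frahm, Phys. Rev. E **56**, R6237 (1997); cond-mat/9707206.

[6] D. V. Savin and V. V. Sokolov, Phys. Rev. E **56**, R4911 (1997); cond-mat/9707187.

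[7] M. Puhlmann, H. Schanz, T. Kottos and T. Geisel, nlin/0401037; D. Waltner, M. Gutiérrez, A. Goussev and K. Richter, arXiv:0805.3585.

[8] M. Gutiérrez, D. Waltner, J. Kuipers and K. Richter, Phys. Rev. E **79**, 046212 (2009); arXiv:0811.1884.

[9] M. Sieber and K. Richter, Phys. Scr. **T90**, 128 (2001); S. Müller, S. Heusler, P. Braun, F. Haake and A. Altland, Phys. Rev. E **72**, 046207 (2005).

[10] J. Harer and D. Zagier, Invent. Math. **85**, 457 (1986). For $\beta=2$ it gives $a_R=(2R-1)!!/(R+1)$ for even $R$, and $a_R=0$ for odd $R$.

[11] B. Collins and P. Śniady, Commun. Math. Phys. **264**, 773 (2006).

[12] S. Matsumoto, arXiv:1109.2409. The moments of the circular orthogonal ensemble of size $n$ are given by the orthogonal Weingarten function with parameter $n+1$.

[13] J. Novak, arXiv:0811.3595; P. Zinn-Justin, arXiv:0907.2719.

[14] C. Sabot and L. Tournier, arXiv:1601.08219.

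[15] M. Disertori, T. Spencer and M. R. Zirnbauer, arXiv:0901.1652; C. Sabot and P. Tarrès, J. Eur. Math. Soc. **17**, 2353 (2015).

[16] R. P. Stanley, *Enumerative Combinatorics*, Vol. 2 (Cambridge University Press, 1999), Secs. 5.6, 7.15 and 7.21.

[17] J. F. C. Kingman, Quart. J. Math. **12**, 283 (1961).
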